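\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ccat}{\mathcal{C}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Hook}{\mathsf{L}}
\newcommand{\Free}{\mathsf{P}}
\newcommand{\Dgm}{\mathsf{Dgm}}
\newcommand{\Vect}{\mathsf{Vec}}
\newcommand{\Finab}{\mathsf{FinAb}}
\newcommand{\field}{\mathsf{k}}
\newcommand{\image}{\mathsf{im}\,}
\newcommand{\hgt}{\mathsf{ht}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\varepsilon}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\define}[1]{\textbf{#1}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
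\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{ex}[defn]{Example}

\title{Bottleneck Stability for Multiparameter\\ Generalized Persistence Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove bottleneck stability, with constant $2n-1$, for constructible $n$-parameter persistence
modules valued in an abelian category. For vector spaces, the best known constant was $(2n-1)^2$.
The new constant is optimal for $n \leq 2$, and for no $n$ can it be lowered below $3n/4$.
\end{abstract}

\section{Introduction}

A persistence diagram lists the births and deaths in a one-parameter family of vector spaces.
Cohen-Steiner, Edelsbrunner, and Harer \cite{CSEH} showed that a small change in the input moves each
point of the diagram only a little. Patel \cite{Pat} used M\"obius inversion to assign a diagram
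$\tilde\F$ to a constructible module $\F : \R \to \Ccat$ valued in a skeletally small abelian category.
McCleary and Patel \cite{MP} then proved \emph{bottleneck stability} for these diagrams:
$d_B(\tilde\F, \tilde\G) \leq d_I(\F,\G)$. Their proof needs the diagram to be positive, and they point
out that positivity fails for modules $\F : \R^n \to \Ccat$ with $n \geq 2$.

The negative terms have since been explained. The M\"obius inversion is the Euler characteristic of the
\emph{M\"obius homology} of Patel and Skraba \cite{PS}. It is therefore a difference
$\tilde\F^+ - \tilde\F^-$ of two positive diagrams, one from the even degrees and one from the odd
degrees. When $n=1$, the odd part is zero. For vector spaces, the pair $(\tilde\F^+, \tilde\F^-)$ is the
\emph{rank exact decomposition}, and Botnan, Oppermann, Oudot, and Scoccola \cite{BOOS} proved
\begin{equation}\label{eq:main}
d_B \big( \tilde\F^+ + \tilde\G^-,\ \tilde\F^- + \tilde\G^+ \big) \leq C \cdot d_I(\F,\G)
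\end{equation}
with $C = (2n-1)^2$. They also observed that stability is lost if one cancels $\tilde\F^+$ against
$\tilde\F^-$. Their argument follows Oudot and Scoccola \cite{OS}, who obtained the constant $n^2-1$ for
multigraded Betti numbers when $n \geq 2$. In both papers, one factor of order $n$ comes from the length
of a projective resolution and a second from a matching theorem of Bjerkevik \cite{Bj1}. Asashiba and
Patel \cite{AP} prove a stability theorem with constant one, again for vector spaces, but their distance
allows resolutions to be padded with contractible complexes before they are matched.

We prove (\ref{eq:main}) with $C = 2n-1$, and we do so without projective objects; see
Theorem~\ref{thm:stability}. For every skeletally small abelian category, we show that the two diagrams
satisfy Hall's marriage condition at the required scale. This gives a matching whenever the Grothendieck
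group has the Riesz interpolation property. The property holds for all the examples of \cite{MP}.
Without it, $d_B$ violates the triangle inequality, which \cite{MP} uses in its final step; see
Remark~\ref{rmk:riesz}. The case $n=1$ is their theorem. From \cite{Bj1} we take the idea of verifying
Hall's condition after sorting points by the sum of their coordinates. Here it is applied to all
homological degrees at once, which is why a factor of order $n$ appears only once.

It is natural to hope for a constant that does not depend on $n$, in the spirit of a conjecture of
Bjerkevik \cite{Bj2}. The largest lower bound we know of in the literature is $3$ \cite{Bj1,BOOS}.
We show in Theorem~\ref{thm:sharp} that linear growth is necessary. For finite abelian groups,
(\ref{eq:main}) fails for every $C < 3n/4$. Over any one fixed field, $C$ must grow at least like
$n/\log n$. We do not determine the exact constant for $n \geq 3$, nor whether the logarithm can be
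removed for a fixed field.

\section{Persistence Modules}

Throughout, $\Ccat$ is a skeletally small abelian category. The Freyd--Mitchell embedding theorem lets
us argue with elements. Order $\R^n$ coordinatewise. For $a \in \R^n$, let $\|a\|$ be its maximum norm
and $\hgt(a)$ the sum of its coordinates. For $J \subseteq \{1, \dots, n\}$, let $\one_J$ be its
indicator vector. Let $\one := (1, \dots, 1)$, and abbreviate $a + \ee\one$ to $a + \ee$.

\begin{defn}
A \define{persistence module} is a functor $\F : \R^n \to \Ccat$. Given a finite nonempty set
$S \subseteq \R$, we call $\F$ \define{$S$-constructible} if
\begin{itemize}
\item $\F(a) = 0$ whenever $a_i < \min S$ for some $i$, and
\item $\F(a \leq b)$ is an isomorphism whenever $S \cap (a_i, b_i] = \emptyset$ for all $i$.
\end{itemize}
\end{defn}

\begin{defn}
An \define{$\ee$-interleaving} between $\F$ and $\G$ is a pair of natural transformations
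$\F(a) \to \G(a+\ee)$ and $\G(a) \to \F(a+\ee)$ whose composites are $\F(a \leq a+2\ee)$ and
$\G(a \leq a+2\ee)$. The \define{interleaving distance} $d_I(\F,\G)$ is the infimum of all $\ee > 0$
for which one exists \cite{Les}.
\end{defn}

We will take M\"obius homology of modules with $m = 2n$ parameters. On a grid it is computed by a
Koszul complex (compare \cite{PS,CGRST}), and we use this complex as the definition. Let $\Wedge$ be the
exterior algebra on $\xi_1, \dots, \xi_m$, with its usual basis $\xi_J$. We also write $\xi_i$ for left
multiplication by $\xi_i$, and $\iota_i$ for contraction. The $\xi_i$ anticommute and square to zero,
as do the $\iota_i$, and $\iota_i \xi_j + \xi_j \iota_i = \delta_{ij}$.

\begin{defn}
Let $\M : \R^m \to \Ccat$ be $S$-constructible and let $x \in \R^m$. For small $\delta > 0$, the objects
$\M(x - \delta\one_J)$ form a commutative cube, which is independent of $\delta$ up to isomorphism. Write
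$t_i$ for its edges in direction $i$. The \define{M\"obius homology} $H_k(\M,x)$, for $0 \leq k \leq m$,
is the homology of the complex
$$C_k := \bigoplus_{|J| = k} \xi_J \otimes \M(x - \delta\one_J), \qquad d := \sum_i \iota_i t_i.$$
\end{defn}

A short exact sequence of modules gives a long exact sequence in M\"obius homology. We say $\M$ is
\emph{constant at $x$ in direction $i$} if all edges of the cube in direction $i$ are isomorphisms.
The complex is then the cone of an isomorphism, so $H_\ast(\M,x) = 0$. In particular,
$H_\ast(\M,x) = 0$ unless $x \in S^m$.

\section{Persistence Diagrams}

Let $\Gr$ be an abelian group with a translation invariant preorder $\preceq$.

\begin{defn}
An \define{interval} is a pair $(a,b)$ where $a \in \R^n$ and either $a \leq b \in \R^n$ or $b = \infty$.
Let $\Dgm$ be the set of intervals. The \define{diagonal} $\Delta$ consists of the intervals $(a,a)$.
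The distance between $(a,b)$ and $(a',b')$ is $\max \{ \|a-a'\|, \|b-b'\| \}$, where $\infty$ is at
distance zero from itself and infinitely far from $\R^n$. An interval is \define{$c$-long} if its
distance to $\Delta$ exceeds $c$, that is, if $\|b-a\| > 2c$.
\end{defn}

\begin{defn}
A \define{persistence diagram} is a finitely supported map $Y : \Dgm \to \Gr$ with $Y \succeq 0$.
A \define{matching} between $Y_1$ and $Y_2$ is a finitely supported map
$\gamma : \Dgm \times \Dgm \to \Gr$ with $\gamma \succeq 0$ such that, for all $I \notin \Delta$,
$$Y_1(I) = \sum_{I'} \gamma(I,I') \qquad \text{and} \qquad Y_2(I) = \sum_{I'} \gamma(I',I).$$
Its \define{norm} is the largest distance between $I$ and $I'$ with $\gamma(I,I') \neq 0$. The
\define{bottleneck distance} $d_B(Y_1,Y_2)$ is the infimum of the norms of all matchings.
\end{defn}

The requirement $\gamma \succeq 0$ matters. If negative values were allowed, a long move could be written
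as a telescoping sum of short ones, and every finite distance would be zero.

For $\Acal \subseteq \Dgm$, let $Y(\Acal) := \sum_{I \in \Acal} Y(I)$, and let $\Acal^{(c)}$ be the set of
intervals at distance at most $c$ from some member of $\Acal$.

\begin{defn}
Two persistence diagrams satisfy \define{Hall's condition at scale $c$} if
$Y_1(\Acal) \preceq Y_2(\Acal^{(c)})$ and $Y_2(\Acal) \preceq Y_1(\Acal^{(c)})$ for every set $\Acal$ of
$c$-long intervals.
\end{defn}

\begin{defn}
The group $\Gr$ is \define{Riesz} if $\preceq$ is a partial order and, for any two finite nonempty
families with $g_i \preceq h_j$ for all $i,j$, there is a $g$ with $g_i \preceq g \preceq h_j$ for all $i,j$.
\end{defn}

\begin{rmk}\label{rmk:riesz}
If $\preceq$ is a partial order and $d_B$ satisfies the triangle inequality, then $\Gr$ is Riesz.
To see this, suppose $g_1 + g_2 = h_1 + h_2$ with all four terms $\succeq 0$. Fix two infinite intervals.
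The diagrams with values $(g_1,g_2)$ and $(h_1,h_2)$ on them are both at finite distance from the one
with values $(g_1+g_2, 0)$. A matching of finite norm between the first two is a nonnegative
$2 \times 2$ matrix with row sums $g_i$ and column sums $h_j$. The existence of such matrices is
equivalent to the Riesz property \cite[Proposition 2.1]{Goo}.
\end{rmk}

\begin{prop}[Marriage]\label{prop:marriage}
Let $\Gr$ be Riesz. If $Y_1$ and $Y_2$ satisfy Hall's condition at scale $c$, then $d_B(Y_1,Y_2) \leq c$.
\end{prop}

\begin{proof}
We first check that a standard proof of Hoffman's circulation theorem \cite{Hof} works in $\Gr$.
Take a finite directed graph with bounds $l_e \preceq u_e$ on each edge. For a set $U$ of vertices, let
$$f(U) := \sum_{e \text{ leaves } U} u_e - \sum_{e \text{ enters } U} l_e.$$
We claim that if $f \succeq 0$, then there is a circulation between the bounds. Fix an edge $e$.
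The difference $f(U) + f(U') - f(U \cap U') - f(U \cup U')$ is the sum of $u - l$ over all edges between
$U \setminus U'$ and $U' \setminus U$. Hence $f(U) + f(U') \succeq u_e - l_e$ whenever $e$ leaves $U$ and
enters $U'$. By the Riesz property, there is a $g$ with $l_e \preceq g \preceq u_e$ such that
$$u_e - f(U) \preceq g \preceq l_e + f(U')$$
for all such $U$ and $U'$. Replacing both $l_e$ and $u_e$ by $g$ preserves $f \succeq 0$. Do this for each
edge in turn. Then $f$ takes opposite values on complementary sets, so $f = 0$. This proves the claim.

Let $P_1$ and $P_2$ be disjoint copies of the off-diagonal supports of $Y_1$ and $Y_2$, and add one more
vertex $o$. For $I \in P_1$, add an edge $o \to I$ with upper bound $Y_1(I)$. For $I \in P_2$, add an
edge $I \to o$ with upper bound $Y_2(I)$. The lower bound equals the upper bound if $I$ is $c$-long, and is
zero otherwise. For $I \in P_1$ and $I' \in P_2$ at distance at most $c$, add an edge $I \to I'$ with
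bounds $0$ and $Y_1(P_1) + Y_2(P_2)$.

If an edge of the last kind leaves $U$, then $f(U) \succeq 0$ because its upper bound dominates the sum of
all lower bounds. Suppose none does. If $o \notin U$, then $f(U) \succeq 0$ by Hall's condition for the
$c$-long members of $P_1 \cap U$. If $o \in U$, use the $c$-long members of $P_2 \setminus U$.
So there is a circulation. Let $\gamma$ be its value on the edges $I \to I'$. What remains of $Y_1$ and
$Y_2$ is nonnegative and lies on intervals that are not $c$-long. Match it to the diagonal.
\end{proof}

\section{Diagram of a Module}

\begin{defn}
The \define{Grothendieck group} $\Gr(\Ccat)$ is generated by symbols $[A]$, one for each isomorphism
class of objects, subject to $[B] = [A] + [B/A]$ for $A \subseteq B$. We write $g \preceq h$ if $h - g$ is
the class of an object.
\end{defn}

\begin{ex}
If every object has finite length, then $\Gr(\Ccat)$ is free on the simple objects and is ordered
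coordinatewise, so it is Riesz. This covers the category $\Vect_\field$ of finite dimensional vector
spaces over a field $\field$ and the category $\Finab$ of finite abelian groups. For finitely generated
abelian groups we get $\Z$, which is also Riesz.
\end{ex}

Let $\F : \R^n \to \Ccat$ be $S$-constructible and choose $\omega > \max S$. The point $\omega\one$ will
stand in for $\infty$. Let $\bar\F$ be the quotient of $\F$ that is zero at every $a \geq \omega\one$ and
agrees with $\F$ elsewhere.

\begin{defn}
The \define{kernel module} of $\F$ is the $(S \cup \{\omega\})$-constructible module
$$\K_\F : \R^n \times \R^n \to \Ccat, \qquad \K_\F(a,b) := \ker \bar\F(a \wedge b \leq b),$$
where $a \wedge b$ is the coordinatewise minimum.
\end{defn}

This is the kernel module of \cite{PS}, extended from intervals to all of $\R^{2n}$. An
$\ee$-interleaving between $\F$ and $\G$ descends to $\bar\F$ and $\bar\G$, formed with the same
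$\omega$. It then restricts to an $\ee$-interleaving between $\K_\F$ and $\K_\G$.

\begin{prop}[Support]\label{prop:support}
Suppose $H_k \big( \K_\F, (a,b) \big) \neq 0$. Then $a \leq b$. If moreover $a \neq b$, then
$k \leq 2n-2$, $a \in S^n$, and $b \in S^n \cup \{\omega\one\}$.
\end{prop}

\begin{proof}
If $a_i > b_i$, then $\K_\F$ is constant at $(a,b)$ in the direction of $a_i$. Hence $a \leq b$.

Now suppose $a_i < b_i$ for some $i$. Let $\M(p,q) := \bar\F(p \wedge q)$ and $\N(p,q) := \bar\F(q)$.
At $(a,b)$, the module $\M$ is constant in the direction of $b_i$, and $\N$ is constant in the direction of
$a_i$. So both have zero homology there. Since $\K_\F = \ker(\M \to \N)$, the long exact sequence gives
$H_k(\K_\F) \cong H_{k+1}(\M/\K_\F)$ at $(a,b)$. This vanishes for $k = 2n$. It also vanishes for
$k = 2n-1$, because $\M/\K_\F \subseteq \N$ and the top homology $H_{2n}$ is left exact.

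All coordinates of $(a,b)$ lie in $S \cup \{\omega\}$. If $b \neq \omega\one$, then the cube at $(a,b)$
involves only values where $\bar\F = \F$. Since $\omega \notin S$, no coordinate can equal $\omega$.
If $b = \omega\one \neq a$, then $\M(p,q) = \F(p \wedge q)$ throughout the cube. So $a_j = \omega$ would
make $\K_\F$ constant in the direction of $a_j$.
\end{proof}

\begin{defn}
The \define{persistence diagram of a constructible module} $\F$ is the pair
$$\tilde\F^+(I) := \sum_{k \text{ even}} \big[ H_k(\K_\F, I) \big], \qquad
\tilde\F^-(I) := \sum_{k \text{ odd}} \big[ H_k(\K_\F, I) \big].$$
Here $I = (a,b) \notin \Delta$ has $a \in S^n$ and $b \in S^n \cup \{\infty\}$, and $\infty$ is read as
$\omega\one$. On all other intervals, both maps are zero. They do not depend on $S$ or $\omega$.
\end{defn}

Taking Euler characteristics gives
$\tilde\F^+(I) - \tilde\F^-(I) = \sum_J (-1)^{|J|} [\K_\F(I - \delta\one_J)]$ for these $I$. This is the
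M\"obius inversion of $[\K_\F]$.

\begin{ex}
Let $n=1$. Then $\tilde\F^- = 0$ by Proposition \ref{prop:support}. Put
$r(a,b) := [\image \bar\F(a \leq b)]$. Since $[\K_\F(a,b)] = [\bar\F(a)] - r(a,b)$, we get
$$\tilde\F^+(a,b) = r(a, b-\delta) - r(a,b) + r(a-\delta, b) - r(a-\delta, b-\delta).$$
Thus $\tilde\F^+$ is the persistence diagram of \cite{Pat,MP}.
\end{ex}

\begin{ex}\label{ex:hooks}
Let $\Ccat = \Vect_\field$. Write $\Free_x$ for the free module generated at $x$. Its only M\"obius
homology is $H_0(\Free_x, x) = \field$. The \emph{hook} of an interval $(a,b) \notin \Delta$ is
$\Hook_{a,b} := \Free_a / \Free_b$, where $\Free_\infty := 0$. Its kernel module is
$\Free_{(a,b)} / \Free_{(b,b)}$. Off the diagonal, the only homology of this kernel module is one copy of
$\field$, in degree zero at $(a,b)$.

Every constructible $\F$ has a finite minimal resolution $\mathsf{Q}_\bullet \to \F$ by sums of hooks that
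stays exact under $\mathrm{Hom}(\Hook, -)$ for every hook $\Hook$; see \cite{BOOS}. Since
$\mathrm{Hom}(\Hook_{a,b}, \F) = \ker \F(a \leq b)$ and $\mathrm{Hom}(\Hook_{a,\infty}, \F) = \F(a)$, the
complex $\K_{\mathsf{Q}_\bullet}$ resolves $\K_\F$. So for $I \notin \Delta$, the complex
$H_0(\K_{\mathsf{Q}_\bullet}, I)$ computes $H_\ast(\K_\F, I)$. Its differential is zero by minimality.
Therefore $\dim H_k(\K_\F, I)$ is the multiplicity of $\Hook_I$ in $\mathsf{Q}_k$, and
$(\tilde\F^+, \tilde\F^-)$ is the rank exact decomposition of \cite{BOOS}. This relationship is known;
see \cite{CGRST,AP}.
\end{ex}

\section{Stability}

We will encode an interleaving as a single involution whose leading term is the Koszul differential.
The first lemma concerns such involutions. It uses the subquotients cut out by two flags, which also
underlie \cite{GH}.

Fix $\sigma \in \Z^r$ with $\sigma \geq 0$ and $\sigma \neq 0$. Let $V = V^+ \oplus V^-$ be an object of
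$\Ccat$ with decompositions $V^\pm = \bigoplus_{u \in \Z^r} V^\pm_u$ having finitely many nonzero terms.
Let $D : V \to V$ exchange $V^+$ and $V^-$, and suppose
\begin{equation}\label{eq:involution}
D^2 = 1 \qquad \text{and} \qquad D(V_u) \subseteq \bigoplus_{v \leq u + \sigma} V_v.
\end{equation}
Call the component $d : V_u \to V_{u+\sigma}$ the \emph{leading term} of $D$. The component
$V_u \to V_{u+2\sigma}$ of $D^2$ is $d^2$, so $d^2 = 0$. Let $Z_u^\pm$, $B_u^\pm$, and
$H_u^\pm = Z_u^\pm / B_u^\pm$ be the cycles, boundaries, and homology of $d$ at $V_u^\pm$.

\begin{lem}[Two Flags]\label{lem:flags}
Let $u_1, \dots, u_N \in \Z^r$ be distinct. Let $T$ be the set of all $v$ such that
$u_j - \sigma \leq v \leq u_i + \sigma$ for some $i \leq j$. Then
$$\sum_{i=1}^N [H^+_{u_i}] \preceq \sum_{v \in T} [H^-_v].$$
\end{lem}

\begin{proof}
Define $\alpha(u) := \min \{ i \mid u \leq u_i \}$ and $\beta(u) := \max \{ j \mid u_j \leq u \}$, with
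$\min \emptyset = \infty$ and $\max \emptyset = -\infty$. Both maps are order preserving, and
$$T = \{ v \mid \alpha(v-\sigma) \leq \beta(v+\sigma) \}.$$
Let $W := \{ u \mid \alpha(u) \leq \beta(u) \}$. Then $W$ contains every $u_i$, and
$W \pm \sigma \subseteq T$.

Let $<_1$ be the total order on $\Z^r$ that sorts $u$ by $\alpha(u)$, and let $<_2$ sort $v$ by
$\beta(v+\sigma)$. Break ties lexicographically, so that both orders refine the coordinatewise order.
Consider the two flags
$$P_u := D \Big( \bigoplus_{u' \leq_1 u} V^+_{u'} \Big) \qquad \text{and} \qquad
Q_v := \bigoplus_{v' \leq_2 v} V^-_{v'}$$
in $V^-$, and define $P_{<u}$ and $Q_{<v}$ using strict inequalities. Put
$$E_{uv} := \frac{P_u \cap Q_v}{(P_{<u} \cap Q_v) + (P_u \cap Q_{<v})}, \qquad
E := \sum_{\alpha(u) \leq \beta(v+\sigma)} [E_{uv}].$$
By the Zassenhaus lemma, the $E_{uv}$ with $u$ fixed are the factors of the filtration that $Q$ induces on
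$P_u/P_{<u} \cong V^+_u$. Those with $v$ fixed are the factors of the filtration that $P$ induces on
$Q_v/Q_{<v} \cong V^-_v$. We estimate $E$ in both ways.

Fix $u$. The set $\mathcal{I} := \{ v \mid \beta(v+\sigma) < \alpha(u) \}$ is an initial segment for $<_2$.
So the terms of $E$ with this $u$ sum to $[V_u^+ / R]$, where $R$ consists of the components $x_u$ of those
$x \in \bigoplus_{u' \leq_1 u} V^+_{u'}$ for which $Dx$ is supported on $\mathcal{I}$.
\begin{itemize}
\item Suppose $u + \sigma \in T$. Then $u + \sigma \notin \mathcal{I}$. Only components $x_{u'}$ with
$u' \geq u$ contribute to $(Dx)_{u+\sigma}$, and $u' \leq_1 u$ then forces $u' = u$. Hence
$dx_u = (Dx)_{u+\sigma} = 0$. So $R \subseteq Z_u^+$, and the sum is at least $[B^-_{u+\sigma}]$.
\item Suppose moreover $u \in W$. Every $v$ with $u \leq v + \sigma$ has
$\beta(v+\sigma) \geq \beta(u) \geq \alpha(u)$, so it lies outside $\mathcal{I}$. Since $x = D(Dx)$, we get
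$x_u = 0$. So the sum is $[V_u^+] = [Z^+_u] + [B^-_{u+\sigma}]$.
\end{itemize}
All other terms are nonnegative. Therefore
\begin{equation}\label{eq:rows}
E \succeq \sum_{u \in W} [Z^+_u] + \sum_{v \in T} [B^-_v].
\end{equation}

Fix $v$. The set $\mathcal{I}' := \{ u \mid \alpha(u) \leq \beta(v+\sigma) \}$ is an initial segment for
$<_1$. So the terms of $E$ with this $v$ sum to $[R']$, where $R'$ consists of the components $y_v$ of those
$y \in Q_v$ for which $Dy$ is supported on $\mathcal{I}'$. We always have
$[R'] \preceq [V_v^-] = [Z_v^-] + [B^+_{v+\sigma}]$.
\begin{itemize}
\item Suppose $v + \sigma \notin W$. Then $v + \sigma \notin \mathcal{I}'$. As above,
$dy_v = (Dy)_{v+\sigma} = 0$, so $R' \subseteq Z_v^-$.
\item Suppose $v \notin T$. Every $u$ with $v \leq u + \sigma$ has
$\alpha(u) \geq \alpha(v-\sigma) > \beta(v+\sigma)$, so it lies outside $\mathcal{I}'$. Since $y = D(Dy)$,
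we get $R' = 0$.
\end{itemize}
Therefore
\begin{equation}\label{eq:columns}
E \preceq \sum_{v \in T} [Z^-_v] + \sum_{u \in W} [B^+_u].
\end{equation}
Comparing (\ref{eq:rows}) with (\ref{eq:columns}) gives
$\sum_{u \in W} [H_u^+] \preceq \sum_{v \in T} [H_v^-]$.
\end{proof}

The next lemma takes the place of the Box Lemma of \cite{CSEH,MP}. Given constructible modules
$\M, \N : \R^m \to \Ccat$, define
$$\big( h^+(x,k),\ h^-(x,k) \big) :=
\begin{cases}
\big( [H_k(\M,x)],\ [H_k(\N,x)] \big) & \text{for $k$ even} \\
\big( [H_k(\N,x)],\ [H_k(\M,x)] \big) & \text{for $k$ odd.}
\end{cases}$$

\begin{lem}[Union of Boxes]\label{lem:box}
Let $\M$ and $\N$ be $S$-constructible and $\ee$-interleaved, with $\ee > 0$. Let
$A \subseteq S^m \times \{0, \dots, m\}$. Let $\square A$ be the set of all
$(y,l) \in S^m \times \{0, \dots, m\}$ for which there are $(x,k), (x',k') \in A$ satisfying
\begin{gather}
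y \leq x + (l-k+1)\ee, \qquad x' \leq y + (k'-l+1)\ee, \label{eq:box} \\
\hgt(x') - \hgt(x) \geq (m-1)(k'-k)\ee. \label{eq:height}
\end{gather}
Then $\sum_{A} h^+ \preceq \sum_{\square A} h^-$. Furthermore, (\ref{eq:box}) and (\ref{eq:height})
imply that $y$ is within $\max \{ m-1,\, l+1,\, k'+1 \}\, \ee$ of $x$ or of $x'$.
\end{lem}

\begin{proof}
Choose $\Omega > \max S + (m+1)\ee$. Replace $\M$ and $\N$ by their quotients that vanish wherever some
coordinate is at least $\Omega$, and add $\Omega$ to $S$. The quotients are $\ee$-interleaved. The homology
changes only at points with a coordinate equal to $\Omega$, and no such $y$ satisfies (\ref{eq:box}).
So we may assume that $\M$ and $\N$ have bounded support.

Next we pass to a lattice. Let $e$ be a positive integer, $\eta := \ee/e$, and
$\hat s := \lceil s/\eta \rceil$. Take $e$ so large that $\eta$ is smaller than every gap in $S$ and
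\begin{equation}\label{eq:round}
s \leq s' + j\ee \iff \hat s \leq \hat s' + je
\qquad \text{for all } s, s' \in S \text{ and all integers } |j| \leq m+1.
\end{equation}
Consider the following sum, which has finitely many nonzero terms:
$$V := \bigoplus_{J} \ \bigoplus_{a \in \Z^m} \xi_J \otimes \big( \M(\eta a) \oplus \N(\eta a) \big).$$
Let $V^+$ consist of the $\M$-terms with $|J|$ even and the $\N$-terms with $|J|$ odd. Let $V^-$ consist of
the rest. Let $t_i$ act by the structure maps that raise $a_i$ by one, $\theta$ by the two interleaving
maps, and $\kappa$ by $(-1)^{|J|}$. The $t_i$ and $\theta$ commute with each other and with all operators on
$\Wedge$, and $\theta^2 = (t_1 \cdots t_m)^{2e}$. Define
$$g_i := (t_1 \cdots t_{i-1})^{2e} (1 + t_i + \cdots + t_i^{2e-1}), \qquad
D := \sum_i \iota_i (t_i - 1) - \sum_i \xi_i g_i + \kappa\theta.$$
The two sums form the usual Koszul matrix factorization of $1 - (t_1 \cdots t_m)^{2e}$; compare
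\cite{Eis}. The operator $D$ exchanges $V^+$ and $V^-$. Since $\kappa$ anticommutes with $\iota_i$ and
$\xi_i$, telescoping gives
$$D^2 = \sum_i (1-t_i) g_i + \theta^2 = 1.$$

Give the summand $(J,a)$ the degree $k := |J|$, the position $z := a + \one_J$, and the index
$u := (z - ke\one, -k) \in \Z^{m+1}$. Let $\sigma := (e\one, 1)$. The terms of $D$ act as follows.
\begin{itemize}
\item $\iota_i t_i$ fixes $z$ and lowers $k$ by one. It adds exactly $\sigma$ to $u$.
\item $\iota_i$ lowers both $z_i$ and $k$ by one. It adds $(e\one - \one_{\{i\}}, 1)$ to $u$.
\item $\kappa\theta$ adds $e\one$ to $z$ and fixes $k$. It adds $(e\one, 0)$ to $u$.
\item $\xi_i g_i$ adds at most $2e\one$ to $z$ and raises $k$ by one. It adds at most $(e\one, -1)$ to $u$.
\end{itemize}
So (\ref{eq:involution}) holds, and the leading term is $d = \sum \iota_i t_i$. At position $z$, this is the
differential of the cubes with vertices $\eta(z - \one_J)$. If $z = \hat x$ for some $x \in S^m$, these are
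isomorphic to the cubes of $\M$ and $\N$ at $x$, so $[H^\pm_u] = h^\pm(x,k)$. For any other $z$, the cubes
are constant in some direction, so $H^\pm_u = 0$.

List the elements of $A$ in nondecreasing order of
$$\phi(x,k) := \hgt(x) - (m-1)k\ee,$$
and apply Lemma \ref{lem:flags} to their indices. Suppose the index of $(y,l)$ lies in $T$, witnessed by
$i \leq j$. Let $(x,k)$ and $(x',k')$ be the $i$th and $j$th elements of $A$. The first $m$ coordinates of
$u_j - \sigma \leq v \leq u_i + \sigma$ give (\ref{eq:box}), by (\ref{eq:round}). The inequality
$\phi(x,k) \leq \phi(x',k')$ is (\ref{eq:height}). So $(y,l) \in \square A$, which proves the first claim.

For the second claim, (\ref{eq:height}) implies $\phi(x,k) \leq \phi(y,l)$ or $\phi(y,l) \leq \phi(x',k')$.
Put $(w,j) := (y-x,\, l-k)$ in the first case and $(w,j) := (x'-y,\, k'-l)$ in the second. In either case,
each coordinate of $w$ is at most $(j+1)\ee$, and $\hgt(w) \geq (m-1)j\ee$. So each coordinate is at least
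$$(m-1)j\ee - (m-1)(j+1)\ee = -(m-1)\ee.$$
Since $j \leq \max\{l, k'\}$, the claim follows.
\end{proof}

It remains to apply this to kernel modules and to control the diagonal.

\begin{thm}[Bottleneck Stability]\label{thm:stability}
Let $\Ccat$ be any skeletally small abelian category, and let $\F, \G : \R^n \to \Ccat$ be constructible.
If $\F$ and $\G$ are $\ee$-interleaved with $\ee > 0$, then $\tilde\F^+ + \tilde\G^-$ and
$\tilde\F^- + \tilde\G^+$ satisfy Hall's condition at scale $(2n-1)\ee$. Consequently, if $\Gr(\Ccat)$ is
Riesz, then
$$d_B \big( \tilde\F^+ + \tilde\G^-,\ \tilde\F^- + \tilde\G^+ \big) \leq (2n-1)\, d_I(\F,\G).$$
\end{thm}

\begin{proof}
Let $m := 2n$ and $c := (m-1)\ee$. Choose $S$ so that both modules are $S$-constructible, and choose
$\omega > \max S + 2c$. We need only consider intervals with endpoints in $S^n \cup \{\infty\}$. For these,
replacing $\infty$ by $\omega\one$ changes neither which intervals are $c$-long nor which pairs are within
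distance $c$. Let $\Acal$ be a set of such intervals, all $c$-long. Apply Lemma \ref{lem:box} to $\K_\F$,
$\K_\G$, and $A := \Acal \times \{0, \dots, m-2\}$. By Proposition~\ref{prop:support},
$$\big( \tilde\F^+ + \tilde\G^- \big)(\Acal) = \sum_A h^+ \preceq \sum_{\square A} h^-.$$

Take $(y,l) \in \square A$ with $h^-(y,l) \neq 0$. Let $(x,k)$ and $(x',k')$ be its witnesses, where
$x = (a,b)$ and $x' = (a',b')$. Suppose $y = (p,p)$ is on the diagonal. By (\ref{eq:box}),
$$b' \leq p + (k'-l+1)\ee \leq a + (k'-k+2)\ee.$$
Both $x$ and $x'$ are $c$-long, so $\hgt(b-a)$ and $\hgt(b'-a')$ exceed $2c$. Hence
$$\hgt(x') - \hgt(x) = 2\,\hgt(b'-a) - \hgt(b'-a') - \hgt(b-a) < m(k'-k+2)\ee - 4c.$$
Together with (\ref{eq:height}), this gives $4(m-1) < k' - k + 2m \leq 3m-2$. That is impossible for
$m \geq 2$.

So $y$ is off the diagonal, and $l \leq m-2$ by Proposition \ref{prop:support}. The second claim of
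Lemma~\ref{lem:box} now puts $y$ within distance $c$ of $x$ or $x'$. Therefore
$\sum_{\square A} h^- \preceq \big( \tilde\F^- + \tilde\G^+ \big)(\Acal^{(c)})$. Exchanging $\F$ and $\G$
gives the other half of Hall's condition. The last statement follows from
Proposition~\ref{prop:marriage} by letting $\ee$ decrease to $d_I(\F,\G)$.
\end{proof}

\begin{rmk}
For $\F : \R^n \to \Vect_\field$, the numbers $\dim H_k(\F,x)$ are the multigraded Betti numbers.
Lemma \ref{lem:box}, applied to $\F$ and $\G$ themselves, and Hall's theorem show that these are stable
in the sense of \cite{OS} with constant $n+1$. This improves their constant $n^2-1$ for all $n \geq 3$.
\end{rmk}

\section{Sharpness}

When $\Gr(\Ccat)$ is Riesz, let $c_n(\Ccat)$ be the least $C$ for which (\ref{eq:main}) holds for all
constructible $\F, \G : \R^n \to \Ccat$. We have shown $c_n(\Ccat) \leq 2n-1$. Our lower bounds all come
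from invertible matrices.

\begin{defn}
An \define{$\ee$-configuration} in $\R^m$ over a field $\field$ consists of finite sets $X$ and $Y$, a
position map $\rho : X \sqcup Y \to \R^m$, and a linear isomorphism $\Phi : \field^X \to \field^Y$. We
require $\rho(v) \leq \rho(u) + \ee$ whenever $v$ has a nonzero coefficient in $\Phi(u)$ or in
$\Phi^{-1}(u)$. It has \define{gap} $\lambda$ if there is a set $X_0 \subseteq X$ such that fewer than
$|X_0|$ elements of $Y$ lie at distance less than $\lambda$ from $\rho(X_0)$.
\end{defn}

\begin{lem}\label{lem:config}
If there is an $\ee$-configuration with gap $\lambda$ in $\R^m$ over $\field$, and $m \leq 2n$, then
$c_n(\Vect_\field) \geq \lambda/\ee$.
\end{lem}

\begin{proof}
Pad $\rho$ with zero coordinates and write $\rho(u) = (a_u, b_u) \in \R^n \times \R^n$. Add one large
constant to all the $b_u$, so that each $\rho(u)$ is a $\lambda$-long interval. Let
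$\F := \bigoplus_{u \in X} \Hook_{\rho(u)}$ and $\G := \bigoplus_{u \in Y} \Hook_{\rho(u)}$. The matrices
$\Phi$ and $\Phi^{-1}$ define an $\ee$-interleaving between $\bigoplus_X \Free_{a_u}$ and
$\bigoplus_Y \Free_{a_u}$. It respects the submodules $\bigoplus \Free_{b_u}$, so $d_I(\F,\G) \leq \ee$.
By Example \ref{ex:hooks}, $\tilde\F^- = \tilde\G^- = 0$, while $\tilde\F^+$ and $\tilde\G^+$ are the
multisets $\rho(X)$ and $\rho(Y)$. No matching of norm less than $\lambda$ can match all of $X_0$.
\end{proof}

\begin{ex}\label{ex:three}
The following $1$-configuration in $\R^4$ is a form of Bjerkevik's example \cite{Bj1}; see also
\cite{BOOS}. Take
\begin{align*}
x_1 &= (-2,0,0,2), & x_2 &= (0,0,0,0), & x_3 &= (-2,-2,2,2), \\
y_1 &= (-1,-1,1,1), & y_2 &= (-3,1,1,1), & y_3 &= (-1,-1,-1,3),
\end{align*}
$$\Phi = \begin{pmatrix} 1&1&1 \\ 1&1&0 \\ 1&0&1 \end{pmatrix}, \qquad
\Phi^{-1} = \begin{pmatrix} -1&1&1 \\ 1&0&-1 \\ 1&-1&0 \end{pmatrix}.$$
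The set $X_0 = \{x_2, x_3\}$ shows that it has gap $3$.
\end{ex}

To get a linear bound, we first build \emph{rectangular} matrices that are mutually inverse, up to a
monomial factor, modulo $p$th powers of the variables. Let $\field$ have characteristic $p \geq 5$, and let
$q := \lceil p/3 \rceil$, so that $2q < p \leq 3q$. Put
$$\Rcal := \field[z_1, \dots, z_n], \qquad \Lambda := \Rcal / (z_1^p, \dots, z_n^p).$$
Call $w \in \Lambda$ \define{unbalanced} if there are a finite dimensional $\Z/2$-graded vector space
$V = V^+ \oplus V^-$ with $\dim V^+ > \dim V^-$ and an odd $\Lambda$-linear operator $D$ on
$\Lambda \otimes V$ with $D^2 = w$.

\begin{lem}[Unbalanced Factorization]\label{lem:unbalanced}
Every monomial of degree at least $4q$ is unbalanced.
\end{lem}

\begin{proof}
Unbalanced elements are closed under multiplication by any $f \in \Lambda$: multiply the block
$V^+ \to V^-$ of $D$ by $f$. They are closed under addition as well. Indeed, if $\kappa$ is the sign of the
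grading, then $D \otimes 1 + \kappa \otimes D'$ squares to $w + w'$, and $\dim V^+ - \dim V^-$ is
multiplicative under tensor products.

Next we show that $\alpha^2\beta^2$ is unbalanced whenever $\alpha^3 = \beta^3 = 0$. The matrices come from
a representation of a deformed preprojective algebra \cite{CBH} of a tree. Give $V^+$ the basis
$x_1, \dots, x_p, x'_1, \dots, x'_{p-1}$ and $V^-$ the basis $y_1, \dots, y_{p-1}$. Define
$$Dy_j := \alpha^2 x_j + \alpha\beta\, x'_j + \beta^2 x_{j+1}, \qquad
Dx'_j := \alpha\beta\, y_j, \qquad
Dx_j := j \beta^2 y_j - (j-1) \alpha^2 y_{j-1}.$$
The undefined vectors $y_0$ and $y_p$ have coefficient zero, because $p = 0$ in $\field$. Every product of
two of $\alpha^2, \alpha\beta, \beta^2$ vanishes, except for
$\alpha^2 \cdot \beta^2 = \alpha\beta \cdot \alpha\beta$. Hence
$$D^2 y_j = (j + 1 - j)\, \alpha^2\beta^2 y_j, \qquad
D^2 x'_j = \alpha^2\beta^2 x'_j, \qquad
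D^2 x_j = \big( j - (j-1) \big) \alpha^2\beta^2 x_j.$$

Every linear form $\ell$ satisfies $\ell^p = 0$ in $\Lambda$, so $(\ell^q)^3 = 0$. Thus
$\ell_1^{2q} \ell_2^{2q}$ is unbalanced for any two linear forms. Now use the polarization identity
$$(2q)!\; z_{i_1} \cdots z_{i_{2q}} =
\sum_{J \subseteq \{1, \dots, 2q\}} (-1)^{|J|} \Big( \sum_{j \in J} z_{i_j} \Big)^{2q}.$$
Since $(2q)! \neq 0$ in $\field$, each monomial of degree $4q$ is a linear combination of such products.
\end{proof}

We now remove the error terms by adjoining higher homotopies, as in \cite{Eis}. Here $\Wedge$ has
generators $\xi_1, \dots, \xi_n$. It is graded by the parity of $|J|$, and operators on tensor products
obey the Koszul sign rule. Let $\Ecal_j$ be the $\Rcal$-span of the operators $\xi_J \otimes f$ on
$\Rcal \otimes \Wedge \otimes V$, where $|J| = j$ and $f \in \mathrm{End}(V)$. Let
$\partial := \sum_i z_i^p \iota_i$.

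\begin{lem}[Lifting]\label{lem:lift}
Suppose $w \in \Rcal$ is unbalanced in $\Lambda$, as witnessed by $V$ and $D$. Then there is an odd
$E \in \bigoplus_j \Ecal_j$ with $(\partial + E)^2 = w$.
\end{lem}

\begin{proof}
The graded commutator $[\partial, -]$ makes $\Ecal_\bullet$ the Koszul complex of $z_1^p, \dots, z_n^p$
tensored with $\mathrm{End}(V)$. This complex is exact in positive degrees, and its homology in degree zero
is $\Lambda \otimes \mathrm{End}(V)$. Start with an odd lift $E \in \Ecal_0$ of $D$.

Suppose $\Theta := (\partial + E)^2 - w = [\partial, E] + E^2 - w$ lies in
$\bigoplus_{i \geq j} \Ecal_i$. We claim its component $\Theta_j$ is a boundary. For $j = 0$, this holds
because $D^2 = w$ over $\Lambda$. For $j > 0$, the degree $j-1$ part of $[\partial + E, \Theta] = 0$ says
that $\Theta_j$ is a cycle. So choose an odd $E' \in \Ecal_{j+1}$ with $[\partial, E'] = -\Theta_j$.
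Replacing $E$ by $E + E'$ moves $\Theta$ into $\bigoplus_{i \geq j+1} \Ecal_i$. Since $\Ecal_i = 0$ for
$i > n$, we reach $\Theta = 0$.
\end{proof}

\begin{prop}\label{prop:linear}
Let $\field$ have characteristic $p \geq 5$, and let $b := \lceil 4q/n \rceil$. Then
$c_n(\Vect_\field) \geq p/b$.
\end{prop}

\begin{proof}
Apply Lemmas \ref{lem:unbalanced} and \ref{lem:lift} to $w := (z_1 \cdots z_n)^b$. For an integer $L$ to be
chosen, impose the relations $z_i^L = 1$. Then $\Rcal \otimes \Wedge \otimes V$ becomes a finite dimensional
space with basis $(g, J, \nu) := z^g \otimes \xi_J \otimes \nu$. Here $g \in (\Z/L)^n$, and $\nu$ runs over a
homogeneous basis of $V$. Let $X$ and $Y$ be the even and the odd basis elements. The map
$\Phi := \partial + E : \field^X \to \field^Y$ has inverse $w^{-1}(\partial + E)$.

Write $g^J := g + p\one_J$. The operator $\partial$ raises one coordinate of $g$ by $p$ and fixes $g^J$.
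The operator $E$ has polynomial entries and can only enlarge $J$. So there is a $\Gamma \geq b$, independent
of $L$, with the following property. Along any nonzero entry of $\Phi$, each coordinate of $g$ and of $g^J$
changes, modulo $L$, by an integer in $[0, \Gamma]$. Along any nonzero entry of $\Phi^{-1}$, the changes
lie in $[-b, \Gamma]$.

Fix $0 < \eta < 1$. Choose an integer $N$ so large that $N' := N + \lceil 2p/\eta \rceil$ satisfies
\begin{equation}\label{eq:count}
(2N'+1)^n \dim V^- < (2N+1)^n \dim V^+.
\end{equation}
For $L$ large enough, there is a map $\psi : \Z/L \to \R$ with $\psi(j) = j$ for $|j| \leq N' + p$ and
$-\eta \leq \psi(j+1) - \psi(j) \leq 1$ for all $j$. Apply $\psi$ to vectors coordinatewise. Let $\chi(g)$
be $\eta$ times the distance from $g$ to the box $[-N,N]^n$, in the maximum metric of the torus
$(\Z/L)^n$. Define positions in $\R^n \times \R^n$ by
$$\rho(g,J,\nu) := -\big( \psi(g),\ \psi(g^J) + \chi(g) \big) +
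\begin{cases} 0 & \text{on } X \\ b/2 & \text{on } Y. \end{cases}$$
Along an entry of $\Phi$, each of $-\psi$ and $-\chi$ rises by at most $\Gamma\eta$, and the last term rises
by $b/2$. Along an entry of $\Phi^{-1}$, they rise by at most $b + \Gamma\eta$ and $\Gamma\eta$
respectively, and the last term drops by $b/2$. So this is a $(b/2 + 2\Gamma\eta)$-configuration.

Let $X_0$ consist of the $(g, \emptyset, \nu)$ with $g \in [-N,N]^n$ and $\nu$ even. On $X_0$, coordinates
$i$ and $n+i$ of $\rho$ agree. Suppose $(g,J,\nu) \in Y$ is at distance less than $p/2$ from $\rho(X_0)$.
Then
$$\psi(g_i^J) - \psi(g_i) + \chi(g) < p \qquad \text{for all } i.$$
Since $\psi(g_i^J) - \psi(g_i) \geq -p\eta$, we get $\chi(g) < 2p$, and so $g \in [-N',N']^n$. There the
left side is at least $p$ for every $i \in J$. Hence $J = \emptyset$ and $\nu$ is odd. By
(\ref{eq:count}), the configuration has gap $p/2$. Apply Lemma \ref{lem:config} and let $\eta \to 0$.
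\end{proof}

A different construction works over every field, at the cost of a logarithm. It turns a triangular matrix
into a diagonal one by restricting a tensor power to a level set, a device from algebraic complexity
theory \cite{Str}.

\begin{prop}\label{prop:anyfield}
Let $\field$ be any field, $r := n-1 \geq 2$, and $R := \lfloor r/(3\ln r) \rfloor$. Then
$c_n(\Vect_\field) \geq (R-1)/2$.
\end{prop}

\begin{proof}
We may assume $R \geq 2$. Take two vector spaces with bases $v_0, \dots, v_{R-1}$ and
$f_0, \dots, f_{R-2}, f_\ast$. Place $v_j$ and $f_j$ at $(j,j) \in \R^2$, and place $f_\ast$ at $(0,R-1)$.
For $0 \leq j \leq R-2$, define
$$Av_j := f_j, \qquad Av_{R-1} := f_\ast - \sum_{i=0}^{R-2} f_i, \qquad
Bf_j := v_j - v_{j+1}, \qquad Bf_\ast := v_0.$$
The map $A$ raises no coordinate, and $B$ raises each by at most one. We have $BAv_j = v_j - v_{j+1}$ and
$BAv_{R-1} = v_{R-1}$.

Take $r$th tensor powers, with positions in $\R^{2r}$. Let $Q'$ be the set of basis tensors in the $f$'s.
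Let $Q$ be a largest set of tensors $v_{j_1} \otimes \cdots \otimes v_{j_r}$ with a common index sum, so
that $|Q| \geq R^{r-1}/r$. Let $A_Q$ be the restriction of $A^{\otimes r}$ to $\field^Q$, and let $B_Q$ be
$B^{\otimes r}$ followed by the projection to $\field^Q$. Since $(BA)^{\otimes r} - 1$ strictly raises the
index sum, $B_Q A_Q = 1$. So $P := A_Q B_Q$ is idempotent. Let
$$X := \big( Q \times \{0\} \big) \sqcup \big( Q' \times \{1, \dots, R\} \big), \qquad
Y := \big( Q' \times \{1, \dots, R\} \big) \sqcup \big( Q \times \{R+1\} \big),$$
and use the second factor, the level, as one more coordinate. For $1 \leq j < R$, define
\begin{gather*}
\Phi(x,0) := (A_Q x, 1), \qquad \Phi(y,j) := (y - Py, j) + (Py, j+1), \\
\Phi(y,R) := (y - Py, R) + (B_Q y, R+1).
\end{gather*}
Thus $\Phi$ fixes $\ker P$ and moves $\image P \cong \field^Q$ up one level. Its inverse is given by the
same formulas with the levels reversed. So this is a $1$-configuration in $\R^{2r+1}$.

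Let $X_0 := Q \times \{0\}$. An element of $Y$ at distance less than $(R-1)/2$ from $\rho(X_0)$ has level at
most $R$ and has no factor $f_\ast$. The number of such elements is at most
$$R(R-1)^r \leq R^{r+1} \exp(-r/R) \leq R^{r+1}/r^3 < R^{r-1}/r \leq |X_0|.$$
Now apply Lemma \ref{lem:config}.
\end{proof}

\begin{rmk}
Consider the directed graph on $X \sqcup Y$ whose edges are the nonzero entries of $\Phi$ and $\Phi^{-1}$.
If two vertices are joined in both directions by paths of length at most $j$, then their positions are
within $j\ee$. So over no field is there a fixed $j$ such that every invertible $\Phi$ admits a bijection
$X \to Y$ made of such pairs. This answers negatively the question on constrained invertibility raised in
\cite{Bj2}.
\end{rmk}

We finish by collecting the bounds.

\begin{thm}[Sharpness]\label{thm:sharp}
For every $n \geq 1$,
$$\tfrac{3}{4}\, n \ \leq\ c_n(\Finab) \ \leq\ 2n-1.$$
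For every field $\field$, we have $c_1(\Vect_\field) = 1$, $c_2(\Vect_\field) = 3$, and
$c_n(\Vect_\field) \geq (1 - o(1))\, n/(6 \ln n)$. If $\field$ has characteristic
$p \geq \max\{n, 5\}$, then $c_n(\Vect_\field) \geq n/3$.
\end{thm}

\begin{proof}
The upper bounds are Theorem \ref{thm:stability}. Two points at distance one form a $1$-configuration with
gap $1$, so $c_1(\Vect_\field) = 1$. Example \ref{ex:three} gives $c_2(\Vect_\field) = 3$, and
Proposition~\ref{prop:anyfield} gives the asymptotic bound. If $p \geq \max\{n,5\}$, then
$b < 2p/n + 1 \leq 3p/n$ in Proposition~\ref{prop:linear}, so $p/b > n/3$.

Finally, a module of $\mathbb{F}_p$-vector spaces is a module of finite abelian groups. Taking the
coefficient of $[\Z/p]$ turns a matching in $\Gr(\Finab)$ into one in $\Gr(\Vect_{\mathbb{F}_p})$ without
increasing its norm. Hence
$$c_n(\Finab) \geq c_n(\Vect_{\mathbb{F}_p}) \geq \frac{p}{\big\lceil 4 \lceil p/3 \rceil / n \big\rceil}$$
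for every prime $p \geq 5$. The right side tends to $3n/4$ as $p \to \infty$.
\end{proof}

\end{document}
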